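\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=red,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Qp}{\mathbf{Q}_p}
\newcommand{\BC}{\mathbb{C}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\Ind}{\mathrm{Ind}}
\newcommand{\Asc}{\mathrm{Asc}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\an}{\mathrm{an}}
\newcommand{\lalg}{\mathrm{lalg}}
\newcommand{\oP}{\overline{P}}
\newcommand{\oN}{\overline{N}}
\newcommand{\bI}{\mathbf{I}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cV}{\mathcal{V}}
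\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}

\begin{document}

\title{\textbf{A short computation of $\Ext^1$ for locally analytic generalized Steinberg representations of $\GL_n$}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Fix a $p$-adic field $L$. A theorem of Y.~He identifies the space of additive characters of $L^\times$ with the $\Ext^1$-group between two adjacent generalized Steinberg representations of $\GL_n(L)$ attached to a Zelevinsky segment, the first locally algebraic and the second locally analytic. We give a short proof for all segments and all dominant weights. It uses no Tits complexes, no higher extension groups and no Bushnell--Kutzko types.
\end{abstract}

{\hypersetup{linkcolor=black}\tableofcontents}

\section{Introduction}

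Fix finite extensions $L$ and $E$ of $\Qp$, and write $G:=\GL_n(L)$, $d_L:=[L:\Qp]$ and $\nu:=|\det|_L$. We take $E$ so large that the set $\Sigma_L$ of embeddings $L\hookrightarrow E$ has $d_L$ elements and the residue cardinality of $L$ is a square in $E$. The space $\Hom(L^\times,E)$ of continuous additive characters has dimension $d_L+1$.

Simple $\cL$-invariants appear on the automorphic side of the $p$-adic Langlands program as extensions of generalized Steinberg representations. Such extensions were constructed by Breuil \cite{Br04} for $\GL_2(\Qp)$. They were classified by Schraen \cite{Sch} for $\GL_3(\Qp)$, by Ding \cite{Ding} for $\GL_n(L)$, and by Gehrmann \cite{Geh} for split groups in weight zero. He \cite{He} extended Ding's theorem from the Borel subgroup to an arbitrary Zelevinsky segment. The proofs for $\GL_n$ rest on the locally analytic Tits resolution (see \cite{OSch}) and on spectral sequences, as does Qian's study \cite{Qian} of higher extension groups. Our purpose is to prove He's theorem without these tools. We first recall its setting.

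Write $n=kr$ and $\Delta_\beta:=\{1,\dots,k-1\}$, where $i$ stands for the simple root with index $ir$. For $K\subseteq\Delta_\beta$, let $\oP_K=M_K\oN_K\subseteq G$ be the group of block lower triangular matrices with breaks after the rows $ir$ for $i\in\Delta_\beta\setminus K$. Thus $M_\emptyset=\GL_r(L)^k$. Put $\hat b:=\Delta_\beta\setminus\{b\}$. Parabolic induction is unnormalized, and a superscript $\infty$ (resp.\ $\an$) indicates that it is smooth (resp.\ locally $\Qp$-analytic).

Let $\pi$ be an absolutely irreducible cuspidal representation of $\GL_r(L)$ over $E$. (Absolute irreducibility is implicit in \cite{He} and explicit in \cite[\S3.1]{He2}.) Put
\[
\pi_\emptyset:=(\pi\nu^{k-1}\boxtimes\cdots\boxtimes\pi\nu\boxtimes\pi)\otimes\delta_{\oP_\emptyset}^{1/2},\qquad
\pi_K:=\mathrm{soc}\big(\Ind_{\oP_\emptyset\cap M_K}^{M_K}\pi_\emptyset\big)^\infty .
\]
Let $\lambda$ be a dominant integral weight of $\mathrm{Res}_{L/\Qp}\GL_n$. Let $F$ (resp.\ $F_K$) be the irreducible $\Qp$-algebraic representation of $G$ (resp.\ $M_K$) of highest weight $\lambda$. Define
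\begin{align*}
i_K&:=\big(\Ind_{\oP_K}^G\pi_K\big)^\infty\otimes F,& v_K^{\lalg}&:=i_K\Big/\sum_{T\supsetneq K}i_T,\\
\bI_K&:=\big(\Ind_{\oP_K}^G\pi_K\otimes F_K\big)^{\an},& v_K^{\an}&:=\bI_K\Big/\sum_{T\supsetneq K}\bI_T .
\end{align*}
Throughout the paper we fix $J\subseteq I\subseteq\Delta_\beta$ with $I=J\sqcup\{a\}$. For $\psi\in\Hom(L^\times,E)$, let $\chi_\psi$ be the following character of $M_{\hat a}=\GL_{ar}(L)\times\GL_{n-ar}(L)$ with values in $E[\epsilon]/\epsilon^2$:
\[
\chi_\psi(g_1,g_2):=1+\epsilon\,\psi(\det g_1).
\]
We view it as a two-dimensional representation over $E$. In Section~\ref{s:inj} we define a representation $A$, induced from $\oP_{\hat a}$, together with maps $v_I^{\lalg}\to A\to v_J^{\an}$. Twisting the inducing representation by $\chi_\psi$ gives a self-extension of $A$. Pulling back and pushing out gives an extension class $\varrho(\psi)$.

\begin{thm}[{\cite[Theorem 1.1]{He}}]\label{main}
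The map $\varrho$ and the pull-back along $i_I\twoheadrightarrow v_I^{\lalg}$ are isomorphisms:
\[
\Hom(L^\times,E)\xrightarrow{\ \sim\ }\Ext^1_G\big(v_I^{\lalg},v_J^{\an}\big)\xrightarrow{\ \sim\ }\Ext^1_G\big(i_I,v_J^{\an}\big).
\]
\end{thm}

Up to a nonzero scalar, $\varrho$ is the explicit map of \cite{He}; see Remark~\ref{compare}.

\begin{rmk}
Beyond the foundations of the subject, we quote four general results: the Bernstein--Zelevinsky theory of a segment, the Orlik--Strauch theorem, Kostant's theorem in degrees $\le1$, and Casselman's square-integrability criterion. The first three also enter the proof in \cite{He}. The last takes the place of the theory of types.

Several ideas come from earlier work. The construction of $\varrho$ is that of Breuil and Ding. For $J=\emptyset$, the quotient $A/v_I^{\lalg}$ is the representation $\widetilde\Sigma_{ar}$ of \cite{He}. Proposition~\ref{constituent} is a variant of \cite[Lemmas 2.26 and 2.28]{Ding}, which Ding and He use to refine the main theorem after proving it; see \cite[\S4.5]{BQ} for much more general results. A count by d\'evissage is also used in the crystabelline case in \cite{Ding2}. Separating Jacquet modules by central characters is standard, cf.\ \cite{Cas,Orl}. What we add is the observation that such a count gives the sharp upper bound from the outset, and a direct proof that $\varrho$ is injective.
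\end{rmk}

\subsection*{Sketch of the proof of Theorem \ref{main}}

Differentiating an extension bounds $\Ext^1_G(i_I,C)$, for each non-algebraic constituent $C$ of $\bI_J$, by a space of maps between smooth representations. The non-algebraic constituents of $\bI_J/\bI_I$ turn out to contribute at most $d_L$ in total. The single algebraic constituent of $v_J^{\an}$ contributes at most $1$. It then suffices to prove injectivity. If $\varrho(\psi)=0$, the subrepresentation $v_I^{\lalg}$ deforms along with $A$. Complete reducibility for $\mathfrak{sl}_n$ forces $\psi$ to be smooth, and the rigidity of the Steinberg representation of $\GL_{2r}(L)$ then forces $\psi=0$.

\section{Preliminaries}

\subsection{Notation}

Gothic letters denote Lie algebras tensored over $\Qp$ with $E$. Highest weights, the order $\le$ on weights and the dot action refer to the upper triangular Borel subgroup. The simple reflections are the $s_{i,\sigma}$ with $1\le i<n$ and $\sigma\in\Sigma_L$. If an integral weight $\mu$ is dominant for $M_K$, we write $L(\mu)_K$ for the corresponding irreducible algebraic representation of $M_K$. Thus $F_K=L(\lambda)_K$ is the space of $\oN_K$-coinvariants of $F$. If $Y$ is a smooth representation of $G$, every subrepresentation of $Y\otimes F$ has the form $Y'\otimes F$, as one sees by applying $\Hom_\fg(F,-)$.

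Results on smooth complex representations are applied through a field embedding $E\hookrightarrow\BC$. This is legitimate because $\pi$ is absolutely irreducible and our smooth constructions commute with extension of scalars. A change of the square root in $\delta_{\oP_\emptyset}^{1/2}$ only twists $\pi$.

\subsection{Extension groups}

We take $\Ext^1_G$ in the abelian category of admissible locally $\Qp$-analytic representations. By \cite[Lemme 2.1.1]{Br19} it agrees with the group defined in \cite{He} through modules over the distribution algebra. We write $\Ext^{1,\infty}_G$ for smooth extensions. Admissible smooth representations carry the finest locally convex topology.

\begin{lem}\label{diff}
Let $v$ be an admissible smooth representation of $G$.
\begin{itemize}
\item[(1)] Let $\tau$ be an admissible smooth representation of $M_K$, and let $\Pi:=(\Ind_{\oP_K}^G\tau\otimes L(\mu)_K)^{\an}$ with $\mu\ne\lambda$. Then $\Hom_G(v\otimes F,\Pi)=0$, and there is an injection
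\[
\Ext^1_G(v\otimes F,\Pi)\hookrightarrow\Hom_G\big(v,(\Ind_{\oP_K}^G\tau)^\infty\big).
\]
Its source is zero unless $\mu=s\cdot\lambda$ for a simple reflection $s$.
\item[(2)] Let $v'$ be an admissible smooth representation of $G$ with $\Hom_G(v,v')=0$. Then the map $\Ext^{1,\infty}_G(v,v')\to\Ext^1_G(v\otimes F,v'\otimes F)$ is surjective.
\end{itemize}
\end{lem}

\begin{proof}
Put $Q:=\oP_K$ and $W:=L(\mu)_K$, allowing $\mu=\lambda$ for the moment. Consider an extension
\[0\to\tau\otimes W\to X'\to v\otimes F\to0\]
of locally analytic $Q$-representations. The highest weight line generates $F$ over $\fq$, so $\mathrm{End}_\fq(F)=E$. Applying $H^\bullet(\fq,\Hom_E(F,-))$ therefore gives a $Q$-equivariant exact sequence
\begin{equation}\label{les}
0\to\tau\otimes\Hom_\fq(F,W)\to\Hom_\fq(F,X')\to v\xrightarrow{\ \partial\ }\tau\otimes\Ext^1_\fq(F,W).
\end{equation}
The map $\partial$ depends linearly on the extension class. The group $Q$ acts trivially on $\Ext^1_\fq(F,W)$, since this is an algebraic representation of a connected group with zero differential.

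(1) We have $H_0(\overline\fn_K,F)=F_K$. By Kostant's theorem \cite{Kos}, $H_1(\overline\fn_K,F)=\bigoplus_sL(s\cdot\lambda)_K$, where $s$ runs over the simple reflections outside the Weyl group of $M_K$. The simple $\fm_K$-modules $F_K$ and $W$ are not isomorphic, so they have neither homomorphisms nor non-split extensions. Hence $\Hom_\fq(F,W)=0$, and inflation--restriction embeds $\Ext^1_\fq(F,W)$ into $\Hom_{\fm_K}(H_1(\overline\fn_K,F),W)$. The latter space is a line if $\mu=s\cdot\lambda$ for some $s$, and is zero otherwise.

Frobenius reciprocity \cite[Theorem 4.2.6]{Fea} says that composition with $\ev:\Pi\to\tau\otimes W$, $f\mapsto f(1)$, identifies $\Hom_G(-,\Pi)$ with $\Hom_Q(-,\tau\otimes W)$. This gives $\Hom_G(v\otimes F,\Pi)=0$. To an extension $X$ of $v\otimes F$ by $\Pi$ we attach its push-out $X':=X/\ker(\ev)$, and hence an element
\[\partial\in\Hom_Q(v,\tau)\otimes\Ext^1_\fq(F,W)=\Hom_G\big(v,(\Ind_Q^G\tau)^\infty\big)\otimes\Ext^1_\fq(F,W).\]
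Suppose that $\partial=0$. Then $\Hom_\fq(F,X')\cong v$ by (\ref{les}), and evaluation gives a $Q$-equivariant section $v\otimes F\to X'$, which is automatically continuous. So $\ev$ extends to a continuous $Q$-map $X\to\tau\otimes W$. The corresponding $G$-map $X\to\Pi$ is the identity on $\Pi$, and $X$ splits.

(2) Apply (\ref{les}) with $Q=G$, $W=F$ and $\tau=v'$. The hypothesis gives $\partial=0$. Thus $Y:=\Hom_\fg(F,X')$ is a smooth extension of $v$ by $v'$, and $Y\otimes F\to X'$ is an isomorphism by the five lemma.
\end{proof}

\section{Smooth generalized Steinberg representations}

\subsection{Jacquet modules and constituents}

For $T\subseteq K$ put
\[
i^\infty_{T,K}:=\big(\Ind_{\oP_T\cap M_K}^{M_K}\pi_T\big)^\infty\subseteq i^\infty_{\emptyset,K},\qquad
v^\infty_{T,K}:=i^\infty_{T,K}\Big/\sum_{T\subsetneq T'\subseteq K}i^\infty_{T',K}.
\]
We drop the index $K$ when $K=\Delta_\beta$, so that $i_T=i_T^\infty\otimes F$ and $v_T^{\lalg}=v_T^\infty\otimes F$.

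For a smooth representation $\tau$ of $M_K$, let $\cJ(\tau)$ be its space of $(\oN_\emptyset\cap M_K)$-coinvariants. For $w\in S_k$ and a representation $\rho$ of $M_\emptyset$, define $w(\rho)$ as follows: twist by $\delta_{\oP_\emptyset}^{-1/2}$, move the $i$-th block to the place $w(i)$ for each $i$, and twist back. The $\pi\nu^i$ have distinct central characters, hence so do the $w(\pi_\emptyset)$. Put
\[
\Asc(w):=\{i\in\Delta_\beta: w(i)<w(i+1)\},\qquad W_K:=\langle(i\ \,i{+}1):i\in K\rangle\subseteq S_k .
\]
We use the geometric lemma \cite[2.12]{BZ} and Zelevinsky's theorem \cite[Theorem 2.2]{Zel}, the latter applied to each block of $M_K$, in the following form.
\begin{description}
\item[{[Z1]}] Let $K\subseteq K'$, and let $\tau$ be a finite length representation of $M_K$ whose constituents have cuspidal support on $M_\emptyset$. Then $\cJ\big((\Ind_{\oP_K\cap M_{K'}}^{M_{K'}}\tau)^\infty\big)$ has a filtration with graded pieces $u(\cJ(\tau))$, for $u\in W_{K'}$ with $\Asc(u)\supseteq K$.
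\item[{[Z2]}] The representation $i^\infty_{\emptyset,K}$ has one constituent $\omega_{T,K}$ for each $T\subseteq K$, and no others. It is absolutely irreducible, and $\cJ(\omega_{T,K})$ is the direct sum of the $w(\pi_\emptyset)$ with $w\in W_K$ and $\Asc(w)\cap K=T$.
\end{description}

\begin{lem}\label{smooth}
\leavevmode
\begin{itemize}
\item[(1)] We have $v^\infty_{T,K}\cong\omega_{T,K}$. The constituents of $i^\infty_{T,K}$ are the $v^\infty_{T',K}$ with $T\subseteq T'\subseteq K$, each occurring once.
\item[(2)] For $b\notin T$, the representation $D_{T,b}:=(\Ind_{\oP_{\hat b}}^Gv^\infty_{T,\hat b})^\infty$ is a non-split extension
\[0\to v^\infty_{T\cup\{b\}}\to D_{T,b}\to v^\infty_T\to0.\]
\item[(3)] If $X$ is smooth of finite length, then $\dim\Hom_G(i_I^\infty,X)\le[X:v_I^\infty]$.
\end{itemize}
\end{lem}

\begin{proof}
Every element of $W_{K'}$ is uniquely a product $uw$ with $w\in W_K$ and $\Asc(u)\supseteq K$, and then $\Asc(uw)\cap K=\Asc(w)\cap K$. By [Z1] and [Z2], the induction of $\omega_{T,K}$ to $M_{K'}$ therefore has as constituents the $\omega_{T',K'}$ with $T'\cap K=T$, each once.

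(1) By Frobenius reciprocity, $\pi_\emptyset$ occurs in $\cJ$ of every irreducible subrepresentation of $i^\infty_{\emptyset,T}$. Hence $\pi_T=\omega_{T,T}$, and the constituents of $i^\infty_{T,K}$ are the $\omega_{T',K}$ with $T'\supseteq T$. By multiplicity one, exactly $\omega_{T,K}$ survives in $v^\infty_{T,K}$.

(2) The two constituents are given by the first paragraph. By Frobenius reciprocity, $\cJ$ of an irreducible subrepresentation contains some $w(\pi_\emptyset)$ with $w\in W_{\hat b}$. Such a $w$ satisfies $w(b)\le b<w(b+1)$. So this subrepresentation is not $v_T^\infty$.

(3) Since $v_I^\infty$ occurs once in $i_I^\infty$, it suffices to show that it is the only irreducible quotient. Suppose that $v_T^\infty$ is a quotient and $b\in T\setminus I$. By (1) and induction in stages, $i_I^\infty$ has a filtration with graded pieces of the form $D_{T',b}$. Then $v_T^\infty$ is a quotient of one of them, and (2) gives $b\notin T$, a contradiction.
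\end{proof}

\subsection{Two facts on smooth extensions}

\begin{lem}\label{smoothext}
We have $\dim\Ext^{1,\infty}_G(i_I^\infty,v_J^\infty)\le1$.
\end{lem}

\begin{proof}
Choose $w$ with $\Asc(w)=J$, and put $X:=(\Ind_{\oP_\emptyset}^Gw(\pi_\emptyset))^\infty$. The projection $\cJ(v_J^\infty)\to w(\pi_\emptyset)$ gives an embedding $v_J^\infty\hookrightarrow X$. Let $Y$ be a smooth extension of $i_I^\infty$ by $v_J^\infty$. The constituents of $\cJ(Y)$ have distinct central characters. So the projection extends to $\cJ(Y)$, and the embedding extends to a map $Y\to X$. This shows that the connecting map
\[\Hom_G(i_I^\infty,X/v_J^\infty)\to\Ext^{1,\infty}_G(i_I^\infty,v_J^\infty)\]
is surjective. By [Z1], $\cJ(X)$ is multiplicity free, so $[X:v_I^\infty]\le1$. Now apply Lemma~\ref{smooth}(3).
\end{proof}

The second fact is proved in the Appendix, by reduction to a segment of length two.

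\begin{pro}\label{rigid}
Let $\psi\in\Hom(L^\times,E)$ be smooth, and put $D_\psi:=(\Ind_{\oP_{\hat a}}^Gv^\infty_{J,\hat a}\otimes\chi_\psi)^\infty$. If some quotient of $D_\psi$ is an extension of $v_J^\infty$ by $v_J^\infty$, then $\psi=0$.
\end{pro}

\section{Locally analytic generalized Steinberg representations}

\subsection{The Orlik--Strauch functors}

For $\mu$ dominant for $M_K$, put $\cV_K(\mu):=U(\fg)\otimes_{U(\overline\fp_K)}L(\mu)_K^\vee$, and let $\cL(\mu)$ be its simple quotient. The other constituents of $\cV_K(\mu)$ are of the form $\cL(\mu')$, with $\mu'<\mu$ dominant for $M_K$. Let $K(\mu)\subseteq\Delta_\beta$ be the largest subset such that $\mu$ is dominant for $M_{K(\mu)}$. Then $\oP_{K(\mu)}$ is the maximal parabolic subgroup for $\cL(\mu)$; see \cite[Chapter 9]{Hum}.

Orlik and Strauch attach an admissible representation $\cF_K(\cM,\tau)$ of $G$ to a module $\cM\in\cO_{\mathrm{alg}}^{\overline\fp_K}$ and a finite length smooth representation $\tau$ of $M_K$. We use their main theorem \cite{OS}, in the locally $\Qp$-analytic form of \cite[\S2]{Br16}.
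\begin{description}
\item[{[OS1]}] The functor $\cF_K$ is exact in both variables and contravariant in the first, and $\cF_K(\cV_K(\mu),\tau)=(\Ind_{\oP_K}^G\tau\otimes L(\mu)_K)^{\an}$.
\item[{[OS2]}] If $K\subseteq K'$ and $\cM\in\cO_{\mathrm{alg}}^{\overline\fp_{K'}}$, then $\cF_K(\cM,\tau)=\cF_{K'}\big(\cM,(\Ind_{\oP_K\cap M_{K'}}^{M_{K'}}\tau)^\infty\big)$.
\item[{[OS3]}] If $\tau$ is irreducible, so is $\cF_{K(\mu)}(\cL(\mu),\tau)$.
\end{description}
For $T\subseteq K$, the first two properties give embeddings
\[
B_{T,K}:=\big(\Ind_{\oP_K}^Gi^\infty_{T,K}\otimes F_K\big)^{\an}\subseteq\cF_\emptyset(\cV_K(\lambda),\pi_\emptyset)\subseteq\bI_\emptyset .
\]
Concretely, one composes a function with evaluation at $1$ on $i^\infty_{T,K}$ and with the projection $F_K\to F_\emptyset$. The subrepresentation $B_{T,K}$ decreases as $T$ or $K$ increases. We have $B_{T,T}=\bI_T$ and $B_{T,\Delta_\beta}=i_T$. These are the embeddings used in the definition of $v_K^{\an}$.

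\subsection{Jordan--H\"older factors}

For $\mu\le\lambda$ dominant for $M_\emptyset$ and $T\subseteq K(\mu)$, put
\[
C(\mu,T):=\cF_{K(\mu)}\big(\cL(\mu),v^\infty_{T,K(\mu)}\big)\ \subseteq\ \Pi(\mu,T):=\big(\Ind_{\oP_{K(\mu)}}^Gv^\infty_{T,K(\mu)}\otimes L(\mu)_{K(\mu)}\big)^{\an}.
\]
By [OS1]--[OS3] and Lemma~\ref{smooth}(1), $C(\mu,T)$ is irreducible, and every constituent of $\Pi(\mu,T)$ is of the form $C(\mu',T')$ with $\mu'\le\mu$.

We call $C(\lambda,T)=v_T^{\lalg}$ \emph{algebraic}, and we call $C(\mu,T)$ \emph{non-algebraic} if $\mu<\lambda$. By Lemma~\ref{diff}(1),
\begin{equation}\label{nohom}
\Hom_G(v\otimes F,C)=0\qquad\text{for $C$ non-algebraic and $v$ admissible smooth.}
\end{equation}
In particular no representation is of both kinds. If $\mu=s\cdot\lambda$ for a simple reflection $s$, then $s=s_{br,\sigma}$ for some $b\in\Delta_\beta$, and $K(\mu)=\hat b$. In this case we write $C_{T,b,\sigma}:=C(\mu,T)$.

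\begin{lem}\label{JH}
In the Grothendieck group we have
\begin{equation}\label{groth}
[\bI_K]=\sum_{T\supseteq K}\Big([v_T^{\lalg}]+\sum_{b\notin T,\ \sigma\in\Sigma_L}[C_{T,b,\sigma}]\Big)+R_K,
\end{equation}
where $R_K$ is a sum of terms $[C(\mu,T)]$ in which $\mu<\lambda$ is not of the form $s\cdot\lambda$ with $s$ simple. The only algebraic constituent of $v_J^{\an}$ is $v_J^{\lalg}$. It occurs once in $v_J^{\an}$, and does not occur in $U_J:=\sum_{K\supsetneq J}\bI_K$.
\end{lem}

\begin{proof}
By [OS1], [OS2] and Lemma~\ref{smooth}(1), each constituent $\cL(\mu)$ of $\cV_K(\lambda)$ contributes the $C(\mu,T)$ with $K\subseteq T\subseteq K(\mu)$. The module $\cL(\lambda)$ occurs once. Let $s=s_{br,\sigma}$. If $b\in K$, then $\cL(s\cdot\lambda)$ does not occur. If $b\notin K$, it occurs once, because the weight space of weight $-(s\cdot\lambda)$ in $\cV_K(\lambda)$ is a line spanned by a singular vector \cite[\S1.4]{Hum}. This proves (\ref{groth}). The remaining assertions hold because $v_T^{\lalg}$ occurs once in $\bI_K$ if $T\supseteq K$, and does not occur otherwise.
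\end{proof}

\section{Extensions of generalized Steinberg representations}

\subsection{The upper bound}

\begin{pro}\label{constituent}
Let $v$ be an admissible smooth representation of $G$, and let $\mu<\lambda$. Then $\Ext^1_G(v\otimes F,C(\mu,T))=0$ unless $\mu=s_{br,\sigma}\cdot\lambda$ for some $b$ and $\sigma$. In that case there is an injection
\[\Ext^1_G(v\otimes F,C_{T,b,\sigma})\hookrightarrow\Hom_G(v,D_{T,b}).\]
\end{pro}

\begin{proof}
All constituents of $\Pi(\mu,T)/C(\mu,T)$ are non-algebraic. By (\ref{nohom}), $\Ext^1_G(v\otimes F,C(\mu,T))$ therefore embeds into $\Ext^1_G(v\otimes F,\Pi(\mu,T))$. Apply Lemma~\ref{diff}(1).
\end{proof}

\begin{pro}\label{upper}
We have $\dim\Ext^1_G(i_I,v_J^{\an})\le d_L+1$.
\end{pro}

\begin{proof}
For a subquotient $X$ of $\bI_\emptyset$, let $e(X)$ be the sum of $\dim\Ext^1_G(i_I,C)$ over the non-algebraic constituents $C$ of $X$, counted with multiplicity. This number is finite, non-negative and additive in $X$. Since $v_J^{\an}$ is a quotient of $\bI_J/\bI_I$, formula (\ref{groth}), Proposition~\ref{constituent} and Lemma~\ref{smooth}(3) give
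\[
e(v_J^{\an})\le e(\bI_J)-e(\bI_I)=\sum_{\substack{T\supseteq J\\ a\notin T}}\ \sum_{\substack{b\notin T\\ \sigma\in\Sigma_L}}e(C_{T,b,\sigma})\le d_L\sum_{\substack{T\supseteq J\\ a\notin T}}\ \sum_{b\notin T}\,[D_{T,b}:v_I^\infty].
\]
Here $T\ne I$, so by Lemma~\ref{smooth}(2) a nonzero term has $T\cup\{b\}=I$, that is, $(T,b)=(J,a)$. Hence $e(v_J^{\an})\le d_L$. By Lemma~\ref{JH} the only other constituent of $v_J^{\an}$ is $v_J^{\lalg}$. Lemmas~\ref{diff}(2) and~\ref{smoothext} give $\dim\Ext^1_G(i_I,v_J^{\lalg})\le1$, and the bound follows by d\'evissage.
\end{proof}

\subsection{Construction of the extensions and proof of the theorem}\label{s:inj}

Put $\tau:=v^\infty_{J,\hat a}$ and
\[
A:=\big(\Ind_{\oP_{\hat a}}^G\tau\otimes F_{\hat a}\big)^{\an}=B_{J,\hat a}\Big/\sum_{J\subsetneq T\subseteq\hat a}B_{T,\hat a}.
\]
By [OS1] and [OS2], $A$ contains $\cF_{\hat a}(\cL(\lambda),\tau)=D_{J,a}\otimes F$, and the quotient has only non-algebraic constituents. By Lemma~\ref{smooth}, the composite $i_I\subseteq B_{J,\hat a}\to A$ identifies $v_I^{\lalg}$ with the socle of $D_{J,a}\otimes F$. The inclusions $B_{T,\hat a}\subseteq\bI_T$ induce a map $j:A\to v_J^{\an}$. It kills $v_I^{\lalg}$ by Lemma~\ref{JH}.

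For $\psi\in\Hom(L^\times,E)$ put
\[A_\psi:=\big(\Ind_{\oP_{\hat a}}^G\tau\otimes F_{\hat a}\otimes\chi_\psi\big)^{\an}.\]
Since $G\to\oP_{\hat a}\backslash G$ has a locally analytic section, $A_\psi$ is an extension of $A$ by $\epsilon A\cong A$. In particular it is admissible (cf.\ \cite[\S2]{OS}). Its class is linear in $\psi$. We define $\varrho(\psi)\in\Ext^1_G(v_I^{\lalg},v_J^{\an})$ by pulling this class back along $v_I^{\lalg}\hookrightarrow A$ and pushing it out along $j$.

\begin{pro}\label{inj}
The map $\varrho$ is injective.
\end{pro}

\begin{proof}
\textbf{Step 1: the map $\bar j:A/v_I^{\lalg}\to v_J^{\an}$ is injective on $\Ext^1_G(v_I^{\lalg},-)$.}
It suffices to show that $\Hom_G(v_I^{\lalg},\operatorname{coker}\bar j)$ and $\Ext^1_G(v_I^{\lalg},\ker\bar j)$ vanish. The cokernel is a quotient of $\bI_J/i_J$, so the first group vanishes by (\ref{nohom}).

The kernel is a subquotient of $U_J$. The only algebraic constituent of $A/v_I^{\lalg}$ is $v_J^{\lalg}$, which does not occur in $U_J$. So every constituent of $\ker\bar j$ is a non-algebraic term of (\ref{groth}) for some $K\supsetneq J$. If $T\supsetneq J$ and $b\notin T$, then $|T\cup\{b\}|>|I|$, so $\Hom_G(v_I^\infty,D_{T,b})=0$ by Lemma~\ref{smooth}(2). The second group thus vanishes by Proposition~\ref{constituent}.

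Now assume that $\varrho(\psi)=0$. By Step 1, the extension of $v_I^{\lalg}$ by $A/v_I^{\lalg}$ deduced from $A_\psi$ splits. The preimage of a splitting is a subrepresentation $V\subseteq A_\psi$ which meets $\epsilon A$ in $\epsilon v_I^{\lalg}$ and has image $v_I^{\lalg}$ in $A$.

\textbf{Step 2: $\psi$ is smooth.}
As a module over $[\fg,\fg]$, the representation $V$ is an extension of direct sums of copies of $F$. By Whitehead's lemma it is itself such a sum. So for every $x\in L$ the traceless matrix
\[z:=\mathrm{diag}\Big(\frac{x}{ar}\,1_{ar},\ \frac{-x}{n-ar}\,1_{n-ar}\Big)\]
acts diagonalizably on $V$. Evaluation at $1$ maps $v_I^{\lalg}\subseteq A$ onto $\tau\otimes F_{\hat a}$, since it is the tensor product of a nonzero map $v_I^\infty\to\tau$ with the projection $F\to F_{\hat a}$. Hence it maps $V$ onto $\tau\otimes F_{\hat a}\otimes\chi_\psi$, equivariantly for $\oP_{\hat a}$. On this quotient $z$ acts as a scalar plus $\epsilon\,d\psi(x)$, where $d\psi$ is the derivative of $\psi$ at $1$. Therefore $d\psi=0$.

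\textbf{Step 3: $\psi=0$.}
Since $\psi$ is smooth, $A_\psi$ contains $D_\psi\otimes F$, and the quotient has only non-algebraic constituents. Hence $V\subseteq D_\psi\otimes F$, and $V=V^\infty\otimes F$ for a subrepresentation $V^\infty\subseteq D_\psi$. The constituents of $D_\psi$ are $v_I^\infty$ and $v_J^\infty$, each twice. So $D_\psi/V^\infty$ is an extension of $v_J^\infty$ by $v_J^\infty$, and Proposition~\ref{rigid} gives $\psi=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The constituents of the kernel of $i_I\to v_I^{\lalg}$ are the $v_T^{\lalg}$ with $T\supsetneq I$. None of them occurs in $v_J^{\an}$, so the pull-back map is injective. With Proposition~\ref{inj} we obtain injections
\[\Hom(L^\times,E)\hookrightarrow\Ext^1_G(v_I^{\lalg},v_J^{\an})\hookrightarrow\Ext^1_G(i_I,v_J^{\an}).\]
The first space has dimension $d_L+1$. The last has dimension at most $d_L+1$ by Proposition~\ref{upper}.
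\end{proof}

\begin{rmk}\label{compare}
To an additive character $\Psi$ of $M_J$, He attaches the class $\varrho^0(\Psi)\in\Ext^1_G(i_I,v_J^{\an})$ deduced from the self-extension $(\Ind_{\oP_J}^G\pi_J\otimes F_J\otimes(1+\epsilon\Psi))^{\an}$ of $\bI_J$. If $\Psi$ extends to $M_I$, this class comes from an extension of $i_I$ by $\bI_I$, so it vanishes.

The characters $\Psi=\psi(\det g_1)$ form a complement to $\Hom(M_I,E)$ in $\Hom(M_J,E)$. For such a $\Psi$, the representation $(\Ind_{\oP_{\hat a}}^Gi^\infty_{J,\hat a}\otimes F_{\hat a}\otimes\chi_\psi)^{\an}$ embeds into the above self-extension and surjects onto $A_\psi$. Hence $\varrho^0(\Psi)$ is the pull-back of $\varrho(\psi)$. Theorem~\ref{main} thus also gives the precise form of the result in \cite{He}: the map $\varrho^0$ induces an isomorphism
\[\Hom(M_J,E)/\Hom(M_I,E)\xrightarrow{\ \sim\ }\Ext^1_G(i_I,v_J^{\an})\]
which factors through $\Ext^1_G(v_I^{\lalg},v_J^{\an})$.
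\end{rmk}

\section{Appendix: proof of Proposition \ref{rigid}}

We may extend scalars to $\BC$. The following lemma is well known (cf.\ \cite[Chapter III]{Wal}); we recall its proof.

\begin{lem}\label{discrete}
Let $M$ be a product of general linear groups over $L$, and let $\xi$ be an irreducible essentially square-integrable representation of $M$. Every smooth extension $X$ of $\xi$ by $\xi$ is isomorphic to $\xi\otimes(1+\epsilon\theta)$ for some smooth additive character $\theta$ of $M$.
\end{lem}

\begin{proof}
Let $\epsilon$ act on $X$ as the composite $X\to\xi\to X$. By Schur's lemma the center $Z$ of $M$ acts through $\omega(1+\epsilon\theta)$, where $\omega$ is the central character of $\xi$ and $\theta:Z\to\BC$ is additive. Extend $\theta$ to $M$ by means of the determinants of the blocks. After twisting by $1-\epsilon\theta$ and by a complex character, we may assume that $X$ has a unitary central character $\omega$. We must show that $X$ splits.

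By Casselman's criterion (\cite[Theorem 4.4.6]{Cas}, \cite[Proposition III.1.1]{Wal}), an admissible representation with unitary central character is square-integrable modulo $Z$ if and only if the exponents of its normalized Jacquet modules along proper parabolic subgroups are strictly positive. Exponents are generalized eigencharacters of the centers of the Levi subgroups, so $X$ and $\xi$ have the same ones. Hence $X$ is square-integrable. Taking matrix coefficients against finitely many generators of the contragredient embeds $X$ into a finite sum of copies of $L^2(M/Z,\omega)$. So $X$ is unitary and admissible, hence semisimple.
\end{proof}

\begin{proof}[Proof of Proposition \ref{rigid}]
Let $Y$ be a quotient of $D_\psi$ which is an extension of $v_J^\infty$ by $v_J^\infty$. It is a subquotient of $(\Ind_{\oP_\emptyset}^G\pi_\emptyset\otimes\chi_\psi)^\infty$. By [Z1], $\cJ(Y)$ is then a subquotient of $\bigoplus_{w\in S_k}w(\pi_\emptyset\otimes\chi_\psi)$. These summands have length two and distinct generalized central characters. Comparing lengths, we get
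\begin{equation}\label{JY}
\cJ(Y)\cong\bigoplus_{\Asc(w)=J}w(\pi_\emptyset\otimes\chi_\psi).
\end{equation}

There is a $w$ with $\Asc(w)=J$ and $w(a)=w(a+1)+1$. Indeed, treat $a$ and $a+1$ as a single letter, order the resulting $k-1$ letters with the prescribed ascents, and then put $a+1$ immediately before $a$. Set $c:=w(a+1)$ and $M:=M_{\{c\}}$. This Levi subgroup has one block $\GL_{2r}(L)$, and its other blocks are $\GL_r(L)$.

For a finite length smooth representation $X$ of $G$, let $\Phi(X)$ be the direct summand of the Jacquet module $X_{\oN_{\{c\}}}$ on which the center of $M$ has the same generalized eigencharacter as on $w(\pi_\emptyset)$. The functor $\Phi$ is exact. The only other permutation that gives this eigencharacter is $(c\ \,c{+}1)w$, and it has $a$ as an ascent. So [Z2] and (\ref{JY}) give, for $\xi:=\Phi(v_J^\infty)$,
\[
\cJ(\xi)=w(\pi_\emptyset),\qquad\cJ(\Phi(Y))=w(\pi_\emptyset\otimes\chi_\psi).
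\]
By the geometric lemma, each constituent of $\xi$ has cuspidal support on $M_\emptyset$, so it is not killed by $\cJ$. Hence $\xi$ is irreducible. Since $w(a)>w(a+1)$, its $\GL_{2r}(L)$-factor is a twist of the Steinberg representation of the segment $\{\pi\nu^{k-a},\pi\nu^{k-a-1}\}$, that is, of the representation $v_\emptyset^\infty$ for $k=2$. Its other factors are cuspidal. Thus $\xi$ is essentially square-integrable \cite[Theorem 9.3]{Zel}, and Lemma~\ref{discrete} gives $\Phi(Y)\cong\xi\otimes(1+\epsilon\theta)$.

For $x\in L^\times$, let $t$ be the central element of $M_\emptyset$ with $x^{-1}1_r$ in place $c$, with $x1_r$ in place $c+1$, and with $1_r$ elsewhere. It lies in $\mathrm{SL}_{2r}(L)$, so $\theta(t)=0$, and $t$ acts on $\cJ(\Phi(Y))$ by a scalar. On $w(\pi_\emptyset\otimes\chi_\psi)$, however, $t$ acts by a nonzero scalar times $1+r\psi(x)\epsilon$. Hence $\psi(x)=0$.
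\end{proof}

\end{document}
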